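\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\g}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}

\title{Locally symmetric metrics in contact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the contact metric manifolds whose metric is locally symmetric. According to a theorem published in 2006, there are only two local models in each dimension: the unit sphere and the unit tangent bundle of Euclidean space. We show that this list is incomplete in every dimension $2n+1\geq 5$, because the Riemannian product of a line with two round $n$--spheres has a compatible contact structure. We then prove that there are no further examples, and that in each case the metric determines the contact form up to isometry. Completeness is not assumed. The proof combines Riccati equations for the derivative of the Reeb field with the root systems of symmetric spaces.
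\end{abstract}

\maketitle

\section{Introduction}

Every cooriented contact structure admits compatible Riemannian metrics, and an old problem is to decide which locally symmetric metrics arise in this way. Let $\alpha$ be a contact form on a manifold $M^{2n+1}$, with kernel $\xi$ and Reeb field $R$. Given a metric $g=\g{\cdot,\cdot}$, the triple $(M,\alpha,g)$ is a \emph{contact metric manifold} if
\begin{equation}\label{eq:def}
\alpha=\g{R,\cdot},\qquad d\alpha(X,Y)=2\g{\phi X,Y},\qquad \phi^2=-1+\alpha\otimes R
\end{equation}
for some endomorphism field $\phi$. Equivalently, at each point there is an orthonormal coframe $\alpha,p_1,q_1,\dots,p_n,q_n$ with $d\alpha=2\sum p_j\wedge q_j$. An \emph{isomorphism} is an isometry preserving the contact forms. The manifold is \emph{locally symmetric} if the curvature tensor of $g$ is parallel.

There are two classical locally symmetric examples in each dimension. The first is the unit sphere,
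\begin{equation}\label{eq:sphere}
S^{2n+1}\subset\mathbb{C}^{n+1},\qquad g=|dz|^2,\qquad \alpha=\g{iz,dz}.
\end{equation}
The second is the unit tangent bundle of Euclidean space,
\begin{equation}\label{eq:flat}
\R^{n+1}\times S^n,\qquad g=|dz|^2+\tfrac14|dy|^2,\qquad \alpha=\g{y,dz}.
\end{equation}
Here and below $S^n$ is the unit sphere of $\R^{n+1}$.

Okumura \cite{Okumura} proved that a locally symmetric Sasakian manifold has constant curvature $1$, and Tanno \cite{Tanno} obtained the same conclusion when $R$ is a Killing field. Blair \cite{Blair77} showed that the metric is locally that of \eqref{eq:flat} when the curvature annihilates $R$. Olszak \cite{Olszak} settled the case of constant curvature in dimension at least five, and Blair and Sharma \cite{BlairSharma} settled dimension three. Dimension five was studied in \cite{BlairSierra}. These results led to the question of whether \eqref{eq:sphere} and \eqref{eq:flat} are the only local models. In 2006 Boeckx and Cho \cite{BoeckxCho} published an affirmative answer, which has been the accepted one since; see for instance the introduction of \cite{BandeBlair}.

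We show that the answer is negative in every dimension $2n+1\geq5$, and we determine the complete list.

\subsection{Products of spheres}
Let $a,b>0$ satisfy $a^2+b^2=1$. On $\R\times S^n\times S^n$, with coordinates $(t,x,y)$, set
\begin{equation}\label{eq:model}
\begin{aligned}
g_{a,b}&=dt^2+\frac{|dx|^2}{4a^2}+\frac{|dy|^2}{4b^2},\\
\alpha_{a,b}&=\g{x,y}\,dt+\frac{a}{2b}\g{x,dy}-\frac{b}{2a}\g{y,dx}.
\end{aligned}
\end{equation}
We call this triple $M_{a,b}$. Its metric is the product of a line with round spheres of curvatures $4a^2$ and $4b^2$, so it is symmetric.

\begin{theorem}\label{thm:examples}
The space $M_{a,b}$ is a contact metric manifold, and
\begin{equation}\label{eq:ricci}
\Ric(R,R)=8(n-1)a^2b^2\bigl(1-\g{x,y}^2\bigr).
\end{equation}
If $n\geq2$, it is not locally isometric to \eqref{eq:sphere} or \eqref{eq:flat}, and its local isometry type determines the set $\{a,b\}$.
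\end{theorem}

The structure is invariant under translations in $t$, so there are also closed examples on $S^1\times S^n\times S^n$. The underlying contact forms are familiar; what is new is that they are compatible with a product metric.

\begin{proposition}\label{prop:cotangent}
A diffeomorphism identifies $\alpha_{a,b}$ with the canonical contact form on the unit cotangent bundle of the product of a line and a round $n$--sphere of curvature $4a^2b^2$.
\end{proposition}

\begin{remark}
Theorem~\ref{thm:examples} contradicts the main theorem of \cite{BoeckxCho}. Its proof is a short computation that is independent of the rest of this paper. We have not tried to locate the faulty step in \cite{BoeckxCho}, and we use nothing from that paper.
\end{remark}

\subsection{The classification}
Our main result says that these products are the only missing examples.

\begin{theorem}\label{thm:main}
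Let $(M^{2n+1},\alpha,g)$ be a connected locally symmetric contact metric manifold, with $n\geq1$. Then its universal cover admits a local isomorphism $\Phi$ to exactly one of the following:
\begin{itemize}
\item[$(i)$] the sphere \eqref{eq:sphere};
\item[$(ii)$] the unit tangent bundle \eqref{eq:flat};
\item[$(iii)$] a space $M_{a,b}$, with $n\geq2$ and $a\geq b$.
\end{itemize}
If $g$ is complete, then $\Phi$ is a covering map.
\end{theorem}

The factor $2$ in \eqref{eq:def} only fixes a scale. Removing this normalization, we can list the symmetric spaces that occur.

\begin{corollary}\label{cor:spaces}
A simply connected Riemannian symmetric space of dimension $2n+1\geq3$ is homothetic to a contact metric manifold if and only if it is $\R^3$, a round $S^{2n+1}$, or, with $n\geq2$, a product $\R^{n+1}\times S^n$ or $\R\times S^n\times S^n$ of a Euclidean space with round spheres of arbitrary radii. Once the scale is fixed, the contact form is unique up to isometry.
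\end{corollary}

The next corollary says exactly when the conclusion of \cite{BoeckxCho} can be used.

\begin{corollary}\label{cor:constant}
A connected locally symmetric contact metric manifold is locally isomorphic to \eqref{eq:sphere} or \eqref{eq:flat} if and only if $\Ric(R,R)$ is constant. This holds in particular if the metric is Einstein, or if the contact metric structure is locally homogeneous.
\end{corollary}

\begin{remark}
Weaker hypotheses have also been studied, such as a parallel Ricci tensor \cite{Cho} and semi-symmetry \cite{CalvarusoPerrone}. We do not treat them here, but any general classification under either hypothesis must include the spaces $M_{a,b}$.
\end{remark}

\subsection{Outline}
Section~\ref{sec:compatible} collects identities for the Reeb field and deals with constant curvature. Section~\ref{sec:examples} proves Theorem~\ref{thm:examples} and Proposition~\ref{prop:cotangent}, and can be read on its own. Section~\ref{sec:classification} reduces Theorem~\ref{thm:main} and its corollaries to three propositions, which are proved in Subsections~\ref{ss:leaves} to~\ref{ss:product}.

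\section{Compatible metrics and their Reeb fields}\label{sec:compatible}

Manifolds and tensors are smooth. Our conventions are
\[
d\alpha(X,Y)=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y]),\qquad
\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}.
\]
Then \eqref{eq:def} is the usual definition of \cite{Blair10}, up to the sign of $\phi$. In the terminology of \cite{EKM}, it says that $g$ is compatible with $\xi$ with rotation speed $2$. A star on an endomorphism denotes its adjoint. We set
\[
UX=\nabla_XR,\qquad \ell X=\Rm(X,R)R.
\]

The following identities are standard. For the first item see \cite{Blair10}, or \cite[Section 2]{EKM}, whose signs we follow and where $S$ appears as $-\phi h$. We include the short proofs.

\begin{proposition}\label{prop:basic}
On a contact metric manifold the following hold.
\begin{itemize}
\item[$(a)$] $UR=0$ and $U$ takes values in $\xi$. Moreover $U=\phi+S$ with $S$ symmetric, $S\phi=-\phi S$, and $\nabla_R\phi=0$.
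\item[$(b)$] For all $X$ and $Y$,
\begin{equation}\label{eq:codazzi}
\Rm(X,Y)R=(\nabla_XU)Y-(\nabla_YU)X.
\end{equation}
\item[$(c)$] $\Delta\alpha=4n\alpha$, where $\Delta$ is the Hodge Laplacian.
\item[$(d)$] If $g$ is locally symmetric, then $\nabla_RU=0$ and, on $\xi$,
\begin{equation}\label{eq:ell}
\ell=-U^2=1-S^2.
\end{equation}
\end{itemize}
\end{proposition}

Let $\nabla^\xi_XY=\nabla_XY+\g{UX,Y}R$ be the connection induced on $\xi$. The next lemma will be used twice. For $\lambda=1$ it is essentially contained in the proof of \cite[Theorem B]{Blair77}.

\begin{lemma}\label{lem:parallel}
Suppose that $\nabla_RU=0$, that $S^2=\lambda^2$ on $\xi$ for a constant $\lambda>0$, and that $\Rm(X,Y)R=0$ for all $X,Y\in\xi$. Then $\phi$ and $S$ are parallel for $\nabla^\xi$.
\end{lemma}

It gives a quick proof of the following known result.

\begin{proposition}[Olszak \cite{Olszak}, Blair and Sharma \cite{BlairSharma}]\label{prop:spaceform}
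A contact metric manifold of constant curvature $c\neq0$ is locally isomorphic to the sphere \eqref{eq:sphere}.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Since $R$ has unit length, $U^*R=0$. The formula $d\alpha(X,Y)=\g{UX,Y}-\g{UY,X}$ gives $U-U^*=2\phi$, so $U=\phi+S$ and $UR=0$. The Reeb flow preserves $d\alpha$, which means that
\[
0=\nabla_R\phi+\phi U+U^*\phi=\nabla_R\phi+(\phi S+S\phi).
\]
Both terms kill $R$ and preserve $\xi$. On $\xi$ the first anticommutes with $\phi$ and the second commutes with $\phi$, so both vanish. This proves $(a)$. Item $(b)$ is the definition of curvature.

Put $\omega=\frac12d\alpha$ and orient $M$ by $\alpha\wedge\omega^n$. Then $*\alpha=\omega^n/n!$ is closed, and $*d\alpha=2\alpha\wedge\omega^{n-1}/(n-1)!$. Hence $d{*d\alpha}=4n\,{*\alpha}$, which gives $(c)$.

For $(d)$, write a dot for $\nabla_R$. Taking $Y=R$ in \eqref{eq:codazzi} gives, on $\xi$,
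\[
\ell=-U^2-\dot S=(1-S^2)-\dot S.
\]
The first summand commutes with $\phi$ and the second anticommutes with it. Since $\dot\ell=0$ and $\dot\phi=0$, both summands are parallel along $R$. Differentiating $S^2$ twice now gives $\dot S^2=0$. As $\dot S$ is symmetric, it vanishes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parallel}]
On $\xi$ the endomorphism $\phi S$ is symmetric, has square $\lambda^2$, and anticommutes with $\phi$. Choose a local orthonormal frame $v_1,\dots,v_n$ of its $(-\lambda)$--eigenbundle, and put $\mu_\pm=1\pm\lambda$. Since $U=\phi(1-\phi S)$, in the frame $(v_j,\phi v_j)$ the endomorphism $U$ and the connection form of $\nabla^\xi$ read
\[
U=\begin{pmatrix}0&-\mu_-\\ \mu_+&0\end{pmatrix},\qquad
\Theta=\begin{pmatrix}\omega_1&-P^*\\ P&\omega_2\end{pmatrix},
\]
with $\omega_1$ and $\omega_2$ skew. Therefore
\[
\nabla^\xi U=[\Theta,U]=\begin{pmatrix}Q&\mu_-\varpi\\ \mu_+\varpi&-Q\end{pmatrix},
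\qquad Q=\mu_-P-\mu_+P^*,\quad \varpi=\omega_2-\omega_1.
\]
Write vectors of $\xi$ as pairs $(x,y)$. Let $Q_x,\varpi_x$ be the values of $Q,\varpi$ on $(x,0)$, and let $\tilde Q_y,\tilde\varpi_y$ be their values on $(0,y)$. By \eqref{eq:codazzi}, $(\nabla^\xi_XU)Y$ is symmetric in $X,Y\in\xi$. The pair $(x_1,0),(x_2,0)$ gives
\[
Q_{x_1}x_2=Q_{x_2}x_1,\qquad \varpi_{x_1}x_2=\varpi_{x_2}x_1.
\]
A trilinear form that is symmetric in its first two arguments and skew in its last two is zero. Thus $\varpi_x=0$. The pair $(x,0),(0,y)$ then gives
\[
\tilde Q_y=0,\qquad Q_xy=-\mu_+\tilde\varpi_yx.
\]
So $\tilde\varpi_{x_1}x_2$ is also symmetric in $x_1,x_2$. Hence $\tilde\varpi_y=0$, and $Q_x=0$.

We have shown that $\nabla^\xi_XU=0$ for $X\in\xi$, and this holds for $X=R$ by hypothesis. The skew and symmetric parts of $U$ are therefore parallel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spaceform}]
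By \eqref{eq:ell} we have $S^2=\lambda^2$ on $\xi$, where $\lambda^2=1-c$. Suppose $\lambda>0$. Then Lemma~\ref{lem:parallel} applies, so the curvature of $\nabla^\xi$ preserves the eigenbundles of $\phi S$. This curvature is
\[
\Rm^\xi(X,Y)W=(\Rm(X,Y)W)^\xi+\g{UY,W}UX-\g{UX,W}UY,
\]
where the superscript on the right denotes projection to $\xi$. In the frame of the preceding proof,
\[
\Rm^\xi(v_1,\phi v_1)v_1=-(c+\mu_+\mu_-)\,\phi v_1=-2c\,\phi v_1.
\]
This is a nonzero vector in the wrong eigenbundle, a contradiction.

Hence $S=0$ and $c=1$. Locally $R$ is then a unit Killing field on an open subset of $S^{2n+1}$. So $R(z)=Jz$ for a matrix $J$ that is both skew and orthogonal, and such a matrix is orthogonally conjugate to multiplication by $i$.
\end{proof}

\section{A family of symmetric examples}\label{sec:examples}

In this section $\alpha=\alpha_{a,b}$ and $u=\g{x,y}$.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
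Since $\frac a{2b}+\frac b{2a}=\frac1{2ab}$, we have
\[
d\alpha=du\wedge dt+\frac1{2ab}\sum_{j=0}^n dx_j\wedge dy_j.
\]
Fix a point, and choose an orthonormal basis $\epsilon_0,\dots,\epsilon_n$ of $\R^{n+1}$ such that $x=\epsilon_0$ and $y=\cos\theta\,\epsilon_0+\sin\theta\,\epsilon_1$. At this point, the equations
\[
dx=2a\sum_{j\geq1}p_j\epsilon_j,\qquad
dy=2b\Bigl(q_1(-\sin\theta\,\epsilon_0+\cos\theta\,\epsilon_1)+\sum_{j\geq2}q_j\epsilon_j\Bigr)
\]
define an orthonormal coframe $dt,p_j,q_j$ for $g_{a,b}$. Rotate the pair $p_1,q_1$ to
\[
\sigma=b\,p_1+a\,q_1,\qquad \nu=b\,q_1-a\,p_1,
\]
so that $\sigma\wedge\nu=p_1\wedge q_1$. We have $\g{y,dx}=2a\sin\theta\,p_1$ and $\g{x,dy}=-2b\sin\theta\,q_1$. Therefore
\begin{equation}\label{eq:frame}
\alpha=\cos\theta\,dt-\sin\theta\,\sigma,\qquad du=-2\sin\theta\,\nu.
\end{equation}
Moreover $\sum dx_j\wedge dy_j=4ab\bigl(\cos\theta\,p_1\wedge q_1+\sum_{j\geq2}p_j\wedge q_j\bigr)$, and so
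\[
d\alpha=2(\sin\theta\,dt+\cos\theta\,\sigma)\wedge\nu+2\sum_{j\geq2}p_j\wedge q_j.
\]
The forms $\alpha$, $\sin\theta\,dt+\cos\theta\,\sigma$, $\nu$ and $p_j,q_j$ for $j\geq2$ are orthonormal. Hence $M_{a,b}$ is a contact metric manifold.

By \eqref{eq:frame}, the components of $R$ along the two spheres have squared lengths $b^2\sin^2\theta$ and $a^2\sin^2\theta$. The Ricci endomorphism equals $4(n-1)a^2$ and $4(n-1)b^2$ on these factors, which gives \eqref{eq:ricci}. For $n\geq2$ its kernel has dimension $1$, whereas this dimension is $0$ for \eqref{eq:sphere} and $n+1$ for \eqref{eq:flat}. Its nonzero eigenvalues determine $\{a,b\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cotangent}]
Consider
\[
\alpha_0=\alpha-\frac a{2b}\,du=u\,dt-\frac1{2ab}\g{y,dx}.
\]
Give $\R\times S^n$ the metric $dt^2+|dx|^2/(4a^2b^2)$. For fixed $(t,x)$, the right hand side runs once through the unit covectors at $(t,x)$ as $y$ runs through $S^n$. So $\alpha_0$ is the canonical form of the unit cotangent bundle.

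The Reeb flow $\varphi_s$ of $\alpha$ is complete, and it preserves $u$ by \eqref{eq:frame}. Hence $p\mapsto\varphi_{-au(p)/2b}(p)$ is a diffeomorphism, and it pulls $\alpha$ back to $\alpha_0$.
\end{proof}

\section{The classification in any dimension}\label{sec:classification}

From now on $(M,\alpha,g)$ is a connected locally symmetric contact metric manifold. We first state the facts about symmetric spaces that we need; see \cite{Helgason}.

A subspace $\fa\subset T_pM$ is \emph{flat} if $\Rm(H_1,H_2)=0$ for all $H_1,H_2\in\fa$. All maximal flat subspaces have the same dimension, called the rank. A maximal flat subspace $\fa$ comes with a finite set of \emph{roots} $\Sigma\subset\fa\setminus\{0\}$, signs $\varepsilon_\beta=\varepsilon_{-\beta}=\pm1$, and an orthogonal decomposition
\[
T_pM=\fa\oplus\bigoplus_{\beta\in\Sigma/\pm}\fp_\beta.
\]
We write $\beta(H)=\g{\beta,H}$. For $Y\in\fp_\beta$ and $H_1,H_2\in\fa$,
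\begin{equation}\label{eq:roots}
\Rm(Y,H_1)H_2=\varepsilon_\beta\,\beta(H_1)\beta(H_2)\,Y,
\end{equation}
and $\Rm(Y,H_1)=0$ whenever $\beta(H_1)=0$.

The set $\Sigma$ is a root system, possibly non-reduced, in its span. That is, it is invariant under the reflections in its elements, and $2\g{\beta,\gamma}/|\gamma|^2$ is an integer for all $\beta,\gamma\in\Sigma$. Its irreducible components correspond to the non-flat de Rham factors. A component $\{\pm\beta\}$ corresponds to a factor of dimension $1+\dim\fp_\beta$ and constant curvature $\varepsilon_\beta|\beta|^2$. Finally, a symmetric space of rank one and odd dimension at least three has nonzero constant curvature.

Applying this to a maximal flat subspace containing $R$, we see that
\begin{equation}\label{eq:kernel}
\ell v=0\quad\Longleftrightarrow\quad \Rm(v,R)=0.
\end{equation}

Choose a nonempty connected open set $\cO\subset M$ on which $\ell$ has constant rank. Over $\cO$ put
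\[
Z=\ker\ell,\qquad N=Z^\perp\subset\xi.
\]
By \eqref{eq:ell}, both bundles are preserved by $U$, $\phi$ and $S$. The map $U$ is invertible on $N$, and $S^2=1$ on $Z\cap\xi$. Let $V$ be the $(-1)$--eigenbundle of $\phi S$ in $Z\cap\xi$, let $k$ be its rank, and set $E=\R R\oplus\phi V$. Then $Z=E\oplus V$ orthogonally. Since $U=\phi(1-\phi S)$,
\begin{equation}\label{eq:UonZ}
U|_E=0,\qquad Uw=2\phi w,\qquad U^*\phi w=2w\qquad(w\in V).
\end{equation}

The case $k=0$ will follow from Proposition~\ref{prop:spaceform}. For $k\geq1$ the argument has three steps.

\smallskip
\noindent{\bf Step I.} Show that $Z$ is tangent to a foliation by totally geodesic copies of \eqref{eq:flat}.

\noindent{\bf Step II.} Follow $U|_N$ along a geodesic tangent to $V$, and deduce a quadratic equation for the roots.

\noindent{\bf Step III.} Use this equation to identify first the metric and then the contact form.
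\smallskip

Each step is the content of one proposition.

\begin{proposition}[proved in Section~\ref{ss:leaves}]\label{prop:leaves}
Suppose $k\geq1$. Then $Z$ is integrable with totally geodesic leaves. Each leaf is locally isomorphic to the model \eqref{eq:flat} of dimension $2k+1$, with $E$ and $V$ tangent to its two factors. Moreover $\Rm(X,e)=0$ for all $X\in Z$ and $e\in E$.
\end{proposition}

\begin{proposition}[proved in Section~\ref{ss:roots}]\label{prop:roots}
Suppose $k\geq1$. Let $w\in V$ be a unit vector and let $e=\phi w$. Then $\fa=E\oplus\R w$ is a maximal flat subspace. Every root $\beta$ with $\beta(R)\neq0$ has $\varepsilon_\beta=1$ and, after replacing $\beta$ by $-\beta$ if necessary, satisfies
\begin{equation}\label{eq:rootsphere}
\beta(R)^2+\beta(e)^2+\bigl(\beta(w)-1\bigr)^2=1.
\end{equation}
If $k=1$ and $\beta$ is so normalized, then $2w-\beta$ is a root and $\phi\,\fp_\beta=\fp_{2w-\beta}$. In this case, extending $w$ to a unit section of $V$,
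\begin{equation}\label{eq:nablaw}
\g{\nabla_{Y_1}w,Y_2}=\frac{\beta(w)\beta(e)}{\beta(R)}\,\g{Y_1,Y_2}
\qquad(Y_1,Y_2\in\fp_\beta).
\end{equation}
\end{proposition}

\begin{proposition}[proved in Section~\ref{ss:product}]\label{prop:product}
Suppose $k\geq1$ and $N\neq0$. Then $k=1$, $n\geq2$, and a nonempty open subset of $\cO$ is isomorphic to an open subset of some $M_{a,b}$ with $a\geq b$.
\end{proposition}

Assuming these propositions, we prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=0$, then a maximal flat subspace containing $R$ lies in $Z=\R R$. So $M$ has rank one, hence nonzero constant curvature, and Proposition~\ref{prop:spaceform} applies. If $N=0$, we use Proposition~\ref{prop:leaves}. In the remaining case we use Proposition~\ref{prop:product}. In every case, some nonempty connected open subset of $M$ is isomorphic to an open subset of one of the listed models $(M_0,\alpha_0,g_0)$.

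A locally symmetric metric is real analytic in normal coordinates. By Proposition~\ref{prop:basic}$(c)$ and analytic elliptic regularity, $\alpha$ is real analytic too. An isometry from a connected open subset of a connected, simply connected analytic Riemannian manifold into a complete analytic one of the same dimension extends to a local isometry of the whole manifold \cite[Chapter VI, \S6]{KN}. We thus obtain a local isometry $\Phi$ from the universal cover of $M$ to $M_0$. The analytic forms $\Phi^*\alpha_0$ and $\alpha$ agree on an open set, and hence everywhere. If $g$ is complete, then $\Phi$ is a Riemannian covering.

The model is unique because the listed metrics are pairwise not locally isometric, by Theorem~\ref{thm:examples}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:spaces} and~\ref{cor:constant}]
The models are simply connected, except for \eqref{eq:flat} with $n=1$, whose universal cover is Euclidean $\R^3$. Any two positive curvatures can be rescaled by a common factor to have sum $4$. Corollary~\ref{cor:spaces} therefore follows from Theorems~\ref{thm:examples} and~\ref{thm:main}.

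The function $\Ric(R,R)$ equals $2n$ on \eqref{eq:sphere} and $0$ on \eqref{eq:flat}. By \eqref{eq:ricci}, it is not constant on any open subset of $M_{a,b}$ when $n\geq2$. This gives Corollary~\ref{cor:constant}.
\end{proof}

\subsection{The kernel of the Jacobi operator}\label{ss:leaves}
Let $v$ be a section of $Z$. By \eqref{eq:kernel}, $\Rm(v,R)=0$. Differentiating in any direction $X$ and using $\nabla\Rm=0$, we get
\begin{equation}\label{eq:diff}
\Rm(\nabla_Xv,R)+\Rm(v,UX)=0.
\end{equation}
Evaluating on $R$ gives
\begin{equation}\label{eq:nablav}
\ell\,\nabla_Xv=\Rm(UX,v)R.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:leaves}]
By \eqref{eq:kernel} and the first Bianchi identity, $\Rm(X,Y)R=0$ for all $X,Y\in Z$. If $X\in Z$, then $UX\in Z$, so \eqref{eq:nablav} shows that $\nabla_Xv\in Z$. Thus $Z$ is integrable with totally geodesic leaves. Equation \eqref{eq:diff} now gives $\Rm(v,UX)=0$ for $v,X\in Z$. Since $E=\R R\oplus U(Z)$, the last assertion follows.

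A leaf is $\phi$--invariant and tangent to $R$, so it is a contact metric manifold. It satisfies the hypotheses of Lemma~\ref{lem:parallel} with $\lambda=1$. Hence, along the leaf, $\nabla^\xi$ preserves $V$. For $X\in Z$ and a section $w$ of $V$ we have $\g{UX,w}=0$ by \eqref{eq:UonZ}, so $\nabla_Xw=\nabla^\xi_Xw$. Therefore $V$ and its complement $E$ are parallel along the leaf, which is locally a Riemannian product. The factor tangent to $E$ is flat, and we give it Euclidean coordinates $z\in\R^{k+1}$.

The field $R$ is tangent to this factor, so we may regard it as a map $y$ with values in $S^k\subset\R^{k+1}$. By \eqref{eq:UonZ}, this map does not depend on $z$, and on the other factor it multiplies lengths by $2$. Thus $(z,y)$ is a local chart in which $g=|dz|^2+\frac14|dy|^2$ and $\alpha=\g{y,dz}$.
\end{proof}

\subsection{An equation for the roots}\label{ss:roots}
This subsection is the proof of Proposition~\ref{prop:roots}.

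The space $\fa=E\oplus\R w$ is flat by Proposition~\ref{prop:leaves}. Any flat subspace containing it lies in $Z$, and $V$ is tangent to a sphere of curvature $4$. So $\fa$ is maximal. By \eqref{eq:roots}, $N$ is the sum of the spaces $\fp_\beta$ with $\beta(R)\neq0$.

Consider the geodesic with initial velocity $w$, and continue to write $w$ for its velocity and $e$ for $\phi w$. It is a great circle in the spherical factor of a leaf. The spaces $\fa$ and $N$ are parallel along it, and we carry the roots and root spaces along by parallel transport. Writing a prime for the covariant derivative along this geodesic, we read from the model \eqref{eq:flat} that
\begin{equation}\label{eq:rotation}
w'=0,\qquad R'=2e,\qquad e'=-2R.
\end{equation}

From now on all endomorphisms are restricted to $N$. Let $D$ and $F$ act on $\fp_\beta$ by the scalars $\beta(w)/\beta(R)$ and $\beta(e)/\beta(R)$, and recall that $\ell$ acts by $\varepsilon_\beta\beta(R)^2$. These three endomorphisms are symmetric and commute. By \eqref{eq:rotation},
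\begin{equation}\label{eq:ode}
\ell'=4F\ell,\qquad D'=-2FD,\qquad F'=-2-2F^2.
\end{equation}
Extend $w$ to a local section of $V$, with $e=\phi w$. For $Y\in N$, Equations \eqref{eq:nablav} and \eqref{eq:roots} give the $N$--components
\begin{equation}\label{eq:normal}
(\nabla_Yw)^N=DUY,\qquad (\nabla_Ye)^N=FUY.
\end{equation}

We extract two identities from \eqref{eq:codazzi}.

\begin{lemma}
On $N$ we have
\begin{align}
U'&=2FU-UDU-\ell D,\label{eq:riccati}\\
DU&=U^*D.\label{eq:symmetric}
\end{align}
\end{lemma}

\begin{proof}
Let $Y\in N$. Then $\Rm(w,Y)R=-\ell DY$ by \eqref{eq:roots}. Since $Uw=2e$, we also have $(\nabla_YU)w=2\nabla_Ye-U\nabla_Yw$. Taking the $N$--component of \eqref{eq:codazzi} for the pair $w,Y$ and using \eqref{eq:normal} gives \eqref{eq:riccati}.

Now let $Y_1,Y_2$ be sections of $N$. Since $U^*e=2w$,
\begin{align*}
\g{(\nabla_{Y_1}U)Y_2,e}&=-\g{UY_2,\nabla_{Y_1}e}+2\g{Y_2,\nabla_{Y_1}w}\\
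&=-\g{UY_2,FUY_1}+2\g{Y_2,DUY_1}.
\end{align*}
The left hand side is symmetric in $Y_1,Y_2$, because
\[
\g{\Rm(Y_1,Y_2)R,e}=\g{\Rm(R,e)Y_1,Y_2}=0.
\]
The first term on the right is symmetric too. Hence $DU$ is symmetric.
\end{proof}

The rest of the argument is algebraic. Decompose $D=A+B$, where
\[
A=\tfrac12(D-\phi D\phi),\qquad B=\tfrac12(D+\phi D\phi).
\]
Both parts are symmetric; $A$ commutes with $\phi$ and $B$ anticommutes with it.

\begin{lemma}\label{lem:algebra}
The endomorphisms $\ell,F,A,B$ commute with each other, and $\ell$ and $F$ commute with $\phi$. Moreover
\begin{equation}\label{eq:algebra}
SB+BS=2F,\qquad B^2-A^2=1+F^2,\qquad \ell B^2=1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell=-U^2=1-S^2$, it commutes with $U$, $\phi$ and $S$. Differentiate $U^2=-\ell$ using \eqref{eq:ode} and \eqref{eq:riccati}. The terms containing $D$ cancel, and we are left with
\[
2UFU-2F\ell=-4F\ell,\qquad\text{that is,}\qquad UFU=FU^2.
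\]
As $U$ is invertible, $F$ commutes with $U$. It therefore commutes with $U^*$, $\phi$ and $S$. So $\ell$ and $F$ commute with every endomorphism appearing in this proof.

Equation \eqref{eq:symmetric} says that $SD-DS=D\phi+\phi D=2A\phi$. Separating the parts that anticommute and commute with $\phi$, we find
\begin{equation}\label{eq:commutators}
SA=AS,\qquad SB-BS=2A\phi.
\end{equation}
Equation \eqref{eq:symmetric} also gives $UDU=UU^*D=(2-\ell+2\phi S)D$, so \eqref{eq:riccati} becomes
\begin{equation}\label{eq:riccati2}
U'=2FU-2D-2\phi SD.
\end{equation}
Take the skew part, recalling that $\phi S$ is symmetric and commutes with $A$:
\[
\phi'=2F\phi-(\phi SD-D\phi S)=\phi\,(2F-SB-BS).
\]
The right hand side commutes with $\phi$, while $\phi'$ anticommutes with $\phi$ because $\phi^2=-1$. Hence $\phi'=0$ and $SB+BS=2F$. With \eqref{eq:commutators} this gives
\begin{equation}\label{eq:SB}
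SB=F+A\phi.
\end{equation}

Since $\phi'=0$, Equations \eqref{eq:ode}, \eqref{eq:riccati2} and \eqref{eq:SB} yield
\[
A'=-2FA,\qquad B'=-2FB,\qquad S'=2FS-2B-2\phi SA.
\]
Differentiating $SA=AS$ now gives $AB=BA$. Differentiating \eqref{eq:SB} gives
\[
-2B^2-2\phi A\,SB=-2-2F^2-2FA\phi.
\]
By \eqref{eq:SB} we have $\phi A\,SB=FA\phi-A^2$, so this reduces to $B^2-A^2=1+F^2$.

Finally, multiplying \eqref{eq:SB} on the left by its adjoint gives
\[
(1-\ell)B^2=F^2+A^2=B^2-1,
\]
which is the last identity.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:roots}]
Let $\beta(R)\neq0$. The joint eigenspace of $\ell,F,D$ containing $\fp_\beta$ is spanned by joint eigenvectors of $A$ and $B$. Take one of them, with eigenvalues $A_0$ and $B_0$.

The identity $\ell B^2=1$ shows that $\varepsilon_\beta=1$ and $B_0=\pm1/\beta(R)$. Choose the sign of $\beta$ so that $B_0=1/\beta(R)$. Then $D=A+B$ gives $\beta(w)-1=A_0\beta(R)$. Multiplying $B_0^2-A_0^2=1+\beta(e)^2/\beta(R)^2$ by $\beta(R)^2$ gives \eqref{eq:rootsphere}.

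That equation forces $\beta(w)>0$, so our choice of sign does not depend on the eigenvector. Thus, on $\fp_\beta$,
\begin{equation}\label{eq:eigen}
B=\frac1{\beta(R)},\qquad F=\frac{\beta(e)}{\beta(R)},\qquad A=\frac{\beta(w)-1}{\beta(R)}.
\end{equation}

Now let $k=1$, so that $R,e,w$ is an orthonormal basis of $\fa$. The three eigenvalues in \eqref{eq:eigen} then determine $\beta$, so the root spaces are the joint eigenspaces of $B,F,A$. The map $\phi$ commutes with $F$ and $A$ and anticommutes with $B$. It therefore sends $\fp_\beta$ onto the root space of the root with coordinates $-\beta(R)$, $-\beta(e)$, $2-\beta(w)$. This root is $2w-\beta$.

Finally, let $Y_1,Y_2\in\fp_\beta$. Then $\g{\phi Y_1,Y_2}=0$, since the two vectors have opposite eigenvalues for $B$. The first identity in \eqref{eq:algebra} gives $\g{SY_1,Y_2}=\beta(e)\g{Y_1,Y_2}$. Equation \eqref{eq:nablaw} now follows from \eqref{eq:normal}.
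\end{proof}

\subsection{From roots to products of spheres}\label{ss:product}
We prove Proposition~\ref{prop:product} in three parts: we show that $k=1$, then identify the metric, and then identify the contact form. Throughout, $k\geq1$ and $N\neq0$.

\begin{lemma}
We have $k=1$.
\end{lemma}

\begin{proof}
Suppose $k\geq2$, and let $w\in V$ be any unit vector. By Proposition~\ref{prop:leaves}, the nonzero space $V\cap w^\perp$ consists of root vectors for the root $2w$. Hence $\beta(w)=2\g{\beta,2w}/|2w|^2$ is an integer for every root $\beta$.

If $\beta(R)\neq0$, then \eqref{eq:rootsphere} gives $0<\beta(w)<2$. So $\beta(w)=1$ and $\beta(R)^2+\beta(\phi w)^2=1$. As $w$ is arbitrary, we conclude that
\begin{equation}\label{eq:alle}
\ell+\Rm(\cdot,e)e=1\quad\text{on $N$, for every unit vector $e\in\phi V$.}
\end{equation}

Fix one choice of $\fa$ and a root $\beta$ with $\beta(R)\neq0$. The subspace $\phi V\subset\fa$ has dimension at least two, so it contains a unit vector $e$ with $\beta(e)=0$. Applying \eqref{eq:alle} to $\fp_\beta$ gives $\beta(R)^2=1$. This holds at every point of $\cO$. But along a geodesic tangent to $V$, Equation \eqref{eq:rotation} gives $\beta(R)''=-4\beta(R)$, a contradiction.
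\end{proof}

So $\fa=Z$ has dimension three and no root vanishes on $R$. Call a root \emph{positive} if $\beta(w)>0$. By \eqref{eq:rootsphere}, every root satisfies
\begin{equation}\label{eq:length}
|\beta|^2=2|\beta(w)|.
\end{equation}

\begin{lemma}\label{lem:metric}
There are exactly two positive roots $\beta_1$ and $\beta_2$. They are orthogonal, their sum is $2w$, and both root spaces have dimension $n-1$.
\end{lemma}

\begin{proof}
Let $\beta$ and $\gamma$ be positive roots. The reflection of $\beta$ in $\gamma$ is a root of length $|\beta|$. Since $|\gamma|^2=2\gamma(w)$, its value on $w$ is $\beta(w)-\g{\beta,\gamma}$. By \eqref{eq:length} this value is $\pm\beta(w)$, so $\g{\beta,\gamma}$ is $0$ or $|\beta|^2$. Exchanging the two roots, it is also $0$ or $|\gamma|^2$. If it is nonzero, then $|\beta-\gamma|^2=0$. Thus distinct positive roots are orthogonal.

As $N\neq0$, there is a positive root $\beta_1$. By Proposition~\ref{prop:roots}, $\beta_2=2w-\beta_1$ is a root with the same multiplicity. It is positive because $\beta_1(w)<2$, and it differs from $\beta_1$ because $\beta_2(R)=-\beta_1(R)$. A third positive root would be orthogonal to $\beta_1+\beta_2=2w$, which is impossible. Finally, $N$ has rank $2n-2$.
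\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:product}]
Write $|\beta_1|=2a$ and $|\beta_2|=2b$, labelled so that $a\geq b$. By Lemma~\ref{lem:metric}, $a^2+b^2=1$ and $n\geq2$. Both signs $\varepsilon_{\beta_i}$ are positive, so $g$ is locally isometric to $g_{a,b}$. We may therefore work on a small product of connected open sets in $\R\times S^n\times S^n$, on which we choose a smooth unit section $w$ of $V$ and put $e=\phi w$.

At each point, the maximal flat subspace $Z$ is spanned by $\partial_t$ and by unit vectors $X_1,X_2$ tangent to the two spheres. We choose their signs so that the positive roots are $\beta_1=2aX_1$ and $\beta_2=2bX_2$. Then
\[
w=aX_1+bX_2,
\]
and $\fp_{\beta_i}$ is the orthogonal complement of $X_i$ in the tangent space of the $i$th sphere. The field $\partial_t$ lies in $Z$ and is orthogonal to $w$, so
\[
\partial_t=uR+ve,\qquad u=\alpha(\partial_t),\qquad u^2+v^2=1.
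\]
The roots vanish on $\partial_t$, which gives
\begin{equation}\label{eq:uv}
v\,\beta_i(e)=-u\,\beta_i(R).
\end{equation}
In particular $v\neq0$.

We now compute the function $u$. Since $\partial_t$ is parallel, \eqref{eq:UonZ} gives
\begin{equation}\label{eq:gradu}
\nabla u=U^*\partial_t=2vw.
\end{equation}
So $u$ is independent of $t$. Differentiating $u^2+v^2=1$ gives $\nabla v=-2uw$, and hence
\[
\nabla_X\nabla u=-4u\g{X,w}\,w+2v\,\nabla_Xw.
\]
For $X\in Z$ we have $\nabla_Xw=0$, by Proposition~\ref{prop:leaves}. Thus the component of $\nabla_{X_1}\nabla u$ along the first sphere is $-4a^2uX_1$. For $Y_1,Y_2\in\fp_{\beta_1}$, Equations \eqref{eq:nablaw} and \eqref{eq:uv} give
\[
\g{\nabla_{Y_1}\nabla u,Y_2}=-2u\,\beta_1(w)\g{Y_1,Y_2}=-4a^2u\,\g{Y_1,Y_2}.
\]
So along the first sphere the Hessian of $u$ is $-u\,|dx|^2$. In the same way, along the second sphere it is $-u\,|dy|^2$.

A solution of this equation on a connected open subset of $S^n$ is determined by its $1$--jet at one point, and the linear functions realize all $1$--jets. Hence $u$ is linear in $x$ and in $y$ separately. That is, $u=\g{\Lambda x,y}$ for a constant matrix $\Lambda$.

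The component of $\nabla u$ along the first sphere has squared length $4a^2(|\Lambda^*y|^2-u^2)$. By \eqref{eq:gradu}, this squared length is also $4a^2(1-u^2)$. So $|\Lambda^*y|=1$ on an open subset of $S^n$, and $\Lambda$ is orthogonal. After an isometry of the first sphere, we may assume that $u=\g{x,y}$.

It remains to recover $\alpha$ from $u$. The vector $R-u\partial_t$ lies in $Z$, is orthogonal to $\partial_t$ and $w$, and has length $|v|$. Hence
\[
R=u\,\partial_t\pm v\,(aX_2-bX_1),
\]
with a sign that is constant by continuity. By \eqref{eq:gradu}, the forms $\g{y,dx}$ and $\g{x,dy}$ are dual to $2avX_1$ and $2bvX_2$. Therefore
\[
\alpha=\g{x,y}\,dt\pm\Bigl(\frac a{2b}\g{x,dy}-\frac b{2a}\g{y,dx}\Bigr).
\]
The isometry $(t,x,y)\mapsto(-t,-x,y)$ exchanges the two signs, and the upper sign gives $\alpha_{a,b}$.
\end{proof}

\end{document}
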